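\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=2.3cm]{geometry}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Simplicial complexes as realisations of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof that every countable simplicial complex of dimension at
most $k$ is homeomorphic to the topological realisation of a rank-$k$ graph. The theorems
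of Kumjian, Pask, Sims and Whittaker on compact surfaces, $k$-spheres and wedges of
$k$-spheres are special cases. So is the realisation of all triangulable $k$-manifolds,
which they left open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A higher-rank graph, or $k$-graph, in the sense of Kumjian and Pask \cite{KP} is a
category whose morphisms factorise like the paths in a $k$-dimensional grid. Kaliszewski,
Kumjian, Quigg and Sims \cite{KKQS} filled in the commuting cubes of a $k$-graph $\Lambda$
to obtain a space $X_\Lambda$, its topological realisation. Kumjian, Pask, Sims and
Whittaker \cite{KPSW} then asked which spaces arise in this way. They proved that every
compact surface is the realisation of a $2$-graph \cite[Theorem~4.1]{KPSW}, and that the
$k$-sphere is the realisation of a finite $k$-graph \cite[Theorem~5.1]{KPSW}. Our purpose
is to obtain both theorems from one elementary construction. (The results on
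$C^*$-algebras in \cite{KPSW} are independent of these and are not treated here.)

The two proofs in \cite{KPSW} share a theory of quotients of $k$-graphs and then diverge.
The one for surfaces uses the classification of surfaces, four examples from \cite{KKQS},
and a connected sum defined by altering factorisation rules. The one for spheres builds a
$k$-graph $\Sigma_k$ from ordered set partitions, identifies its realisation with a simplex
through a series of lemmas, and doubles it. The authors hoped to assemble every
triangulable manifold from copies of $\Sigma_k$, but found that the factorisation property
restricts the ways in which faces can be glued. We know of no later proof of these two
theorems, and no earlier solution of the problem for manifolds.

Our approach is to treat a $k$-simplex as a single $k$-cube. The cube $[0,1]^k$ is
homeomorphic to a simplex whose facets are the $k$ coordinate facets $\{u_i = 0\}$ and the
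union of the other $k$ facets. If the vertices of a complex $K$ are properly coloured with
$k+1$ colours, as they are after barycentric subdivision, then these identifications are
compatible and turn $K$ into a complex of cubes with $k$ consistently labelled directions.
The faces of these cubes, ordered by inclusion, form a $k$-graph, because a face lying
between two given faces is determined by its set of directions. Its realisation is the
same complex with every cube halved in each direction. The proof consists of writing this
down. It uses no quotients of $k$-graphs, no factorisation rules and no classification
theorem.

The geometric ingredients are classical. Radial projection between a simplex and the outer
facets of a cube underlies the standard cubical subdivisions \cite[Chapter~2]{BP}.
Replacing the simplices of a barycentric subdivision by copies of a model space goes back
to Williams \cite{Williams} and is a basic tool in hyperbolisation \cite{DJ}; complexes
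with consistent labels of our kind are called \emph{foldable} (see \cite{LR}). The idea of
presenting a $k$-graph as a partially ordered set with an $\N^k$-valued height function is
taken from \cite[Proposition~5.4]{KPSW}. Other constructions of higher-rank graphs from
cell complexes appear in \cite{Pask}, for polyhedral graphs, and in \cite{LV}, for cube
complexes covered by products of trees.

Section~\ref{sec:construction} contains the construction and the proof of the main result,
Theorem~\ref{thm:main}. In Section~\ref{sec:manifolds} we read off the consequences for
surfaces, spheres and manifolds.

\subsection*{Background and notation}
Fix $k \ge 0$. Inequalities, floors and ceilings in $\R^k$ are taken coordinatewise, and
$[0,m] = \{t \in \R^k : 0 \le t \le m\}$. We put $I^k = [0,1]^k$. When $k = 0$ this is a
point, and we interpret an empty maximum as $0$.

A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a functor
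$d : \Lambda \to \N^k$ such that, whenever $0 \le m \le d(\lambda)$ in $\N^k$, there is
exactly one factorisation $\lambda = \mu\nu$ with $d(\mu) = m$. It is \emph{finite} if it
has finitely many morphisms. For $0 \le m \le n \le d(\lambda)$, we write $\lambda(m,n)$
for the middle term in the factorisation of $\lambda$ into morphisms of degrees $m$, $n-m$
and $d(\lambda) - n$.

The \emph{reduction} of a pair $(\lambda,t)$ with $t \in [0,d(\lambda)]$ is the pair
\[
\big(\lambda(\floor{t},\ceil{t}),\ t - \floor{t}\big).
\]
The \emph{topological realisation} $X_\Lambda$ of \cite[Definition~3.2]{KKQS} is the
quotient of $\bigsqcup_{\lambda \in \Lambda} \{\lambda\} \times [0,d(\lambda)]$ in which
two pairs are identified if and only if they have the same reduction. Call $(\lambda,t)$
\emph{reduced} if $\floor{t} = 0$ and $\ceil{t} = d(\lambda)$; that is, if for each $i$
either $t_i = d(\lambda)_i = 0$ or $0 < t_i < d(\lambda)_i = 1$. Every reduction is
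reduced, and a reduced pair is its own reduction. So each point of $X_\Lambda$ has exactly
one reduced representative.

A \emph{simplicial complex} $K$ is a nonempty countable collection of nonempty finite sets,
its simplices, that is closed under passing to nonempty subsets. For $\sigma \in K$, let
$|\sigma|$ be the set of formal convex combinations $x = \sum_{v \in \sigma} x_v v$. The
\emph{support} of $x$ is $\{v : x_v > 0\}$. A subset of $|K| = \bigcup_\sigma |\sigma|$ is
closed if and only if it meets every $|\sigma|$ in a closed set.

A \emph{colouring} of $K$ is a map $c$ from its vertices to $\{0,\dots,k\}$ that is
injective on each simplex. The vertices of the barycentric subdivision $K'$ are the
simplices of $K$, and its simplices are the chains under inclusion. So if $\dim K \le k$,
then $\sigma \mapsto \dim\sigma$ is a colouring of $K'$. Recall that $|K'| \cong |K|$, and
that $K'$ is finite if $K$ is.

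\section{From simplicial complexes to $k$-graphs}\label{sec:construction}

The aim of this section is the following theorem.

\begin{thm}\label{thm:main}
For each simplicial complex $K$ of dimension at most $k$ there is a $k$-graph $\Lambda$
such that $X_\Lambda$ is homeomorphic to $|K|$. If $K$ is finite, then $\Lambda$ can be
taken to be finite.
\end{thm}

After replacing $K$ by $K'$, we may fix a colouring $c$ of $K$. We first put cubical
coordinates on $|K|$.

\begin{ntn}
For $u \in I^k$, let
\[
w(u) = \big(1 - \max_i u_i,\ u_1, \dots, u_k\big) \in \R^{k+1}
\qquad\text{and}\qquad
S(u) = \{j : w(u)_j > 0\},
\]
where the coordinates of $\R^{k+1}$ are indexed by $\{0,\dots,k\}$. The set $S(u)$ is never
empty. If $\sigma \in K$ and $S(u) \subseteq c(\sigma)$, then $\sigma$ has exactly one face
whose set of colours is $S(u)$. We denote it by $\sigma_u$, and we put
\[
\langle \sigma, u\rangle = \frac{1}{\|w(u)\|_1} \sum_{v \in \sigma} w(u)_{c(v)}\, v
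    \in |\sigma|.
\]
This point depends continuously on $u$, has support $\sigma_u$, and is equal to
$\langle \sigma_u, u\rangle$. Let
\[
B = \{(\sigma,u) \in K \times I^k : c(\sigma) = S(u)\}.
\]
\end{ntn}

\begin{lem}\label{lem:coordinates}
The map $(\sigma,u) \mapsto \langle\sigma,u\rangle$ is a bijection from $B$ onto $|K|$.
\end{lem}

\begin{proof}
Fix $x \in |K|$, and let $\sigma$ be its support. Any preimage of $x$ has first entry
$\sigma$. Define $y \in \R^{k+1}$ by $y_{c(v)} = x_v$ for $v \in \sigma$ and $y_j = 0$ for
$j \notin c(\sigma)$. Then $(\sigma,u)$ is a preimage of $x$ in $B$ if and only if $w(u)$
is a positive multiple of $y$. But $w$ is a bijection from $I^k$ onto
$\{z \in [0,\infty)^{k+1} : z_0 + \max_{i \ge 1} z_i = 1\}$, and this set contains exactly
one positive multiple of $y$.
\end{proof}

We represent the faces of $I^k$ by their centres, which form the set
$A = \{0,\half,1\}^k$. Inclusion of faces becomes the partial order
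\[
a \preceq b \quad\iff\quad b_i \in \{a_i, \half\} \text{ for all } i.
\]
The \emph{height} $h(a) \in \{0,1\}^k$ records the directions of a face: $h(a)_i = 1$ if
and only if $a_i = \half$. So if $a \preceq b$, then $h(b) - h(a)$ is $1$ in the
coordinates where $a_i \neq b_i$, and $0$ in the others. For $t \in [0,h(b)-h(a)]$, define
$u_{ab}(t) \in I^k$ by
\[
u_{ab}(t)_i = a_i + t_i(b_i - a_i).
\]

\begin{lem}\label{lem:supports}
Let $a \preceq b$ and $u = u_{ab}(t)$. Then $S(u) \subseteq S(b)$, and in particular
$S(a) \subseteq S(b)$. If $0 < t_i < 1$ whenever $a_i \neq b_i$, then $S(u) = S(b)$.
\end{lem}

\begin{proof}
The set $S(u)$ omits $i \ge 1$ exactly when $u_i = 0$, and omits $0$ exactly when some
$u_i = 1$. If $b_i \in \{0,1\}$, then $a_i = b_i$ and so $u_i = b_i$. This gives the
inclusion. Under the extra hypothesis, $b_i = \half$ implies $0 < u_i < 1$, so $u$ and $b$
have their zeros and ones in the same places.
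\end{proof}

\begin{dfn}
Let $P = \{(\sigma,b) \in B : b \in A\}$, partially ordered by
\[
(\rho,a) \le (\sigma,b) \quad\iff\quad \rho \subseteq \sigma \text{ and } a \preceq b.
\]
Let $\Lambda = \{(p,q) \in P \times P : p \le q\}$ be the associated category, in which
$(p,q)$ has range $p$ and source $q$, and $(p,q)(q,q') = (p,q')$. Define
$d\big((\rho,a),(\sigma,b)\big) = h(b) - h(a)$.
\end{dfn}

By Lemma~\ref{lem:supports}, for $(\sigma,b) \in P$ and $a \preceq b$ the face $\sigma_a$
is defined. Thus
\begin{equation}\label{eq:lift}
\text{the elements of $P$ below $(\sigma,b)$ are exactly the pairs $(\sigma_a,a)$ with
$a \preceq b$.}
\end{equation}

\begin{prop}\label{prp:k-graph}
The pair $(\Lambda,d)$ is a $k$-graph, and is finite if $K$ is. For
$\lambda = \big((\rho,a),(\sigma,b)\big)$ and $0 \le m \le n \le d(\lambda)$ in $\N^k$, we
have
\begin{equation}\label{eq:segment}
\lambda(m,n) = \big((\sigma_{a'},a'),(\sigma_{b'},b')\big),
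\qquad\text{where $a' = u_{ab}(m)$ and $b' = u_{ab}(n)$.}
\end{equation}
\end{prop}

\begin{proof}
The set $P \subseteq K \times A$ is countable, and finite if $K$ is. It is nonempty because
every nonempty set of colours has the form $S(a)$ with $a \in A$. Clearly $d$ is a functor.

A factorisation of $\lambda$ whose first factor has degree $m$ amounts to an element
$(\tau,z)$ of $P$ that lies between $(\rho,a)$ and $(\sigma,b)$ and has $h(z) = h(a) + m$.
The conditions on $z$ say that $z_i = a_i$ where $m_i = 0$ and $z_i = b_i$ where $m_i = 1$;
that is, $z = u_{ab}(m)$. Then~\eqref{eq:lift} forces $\tau = \sigma_z$. This pair does lie
above $(\rho,a)$, since $S(a) \subseteq S(z)$ gives $\rho = \sigma_a \subseteq \sigma_z$.
So the factorisation exists and is unique, and~\eqref{eq:segment} follows.
\end{proof}

\begin{ex}
Take $k = 2$, and let $K$ consist of a triangle with vertices $0,1,2$ and its faces, with
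$c(j) = j$. In the picture, each $(\sigma,a) \in P$ is placed at $a \in I^2$ and labelled
by $\sigma$. Solid arrows have degree $(1,0)$ and dashed arrows have degree $(0,1)$.
\[
\begin{tikzpicture}[scale=1.3, >=stealth]
\foreach \x/\y/\lab in {0/0/0, 1/0/01, 2/0/1, 0/1/02, 1/1/012, 2/1/12,
                        0/2/2, 1/2/12, 2/2/12}
    {\node (n\x\y) at (\x,\y) {$\lab$};}
\foreach \p in {0,1,2} {
    \foreach \q in {0,2} {
        \draw[->, blue] (n1\p)--(n\q\p);
        \draw[->, red, dashed] (n\p1)--(n\p\q);
    }
}
\end{tikzpicture}
\]
The edge $12$ of the triangle occupies two sides of the square. No arrow leads out of any
of the three edges, so gluing triangles along edges creates no new composable pairs.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\lambda = \big((\rho,a),(\sigma,b)\big) \in \Lambda$ and $t \in [0,d(\lambda)]$, put
\[
\phi(\lambda,t) = \langle \sigma, u_{ab}(t)\rangle \in |\sigma|.
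\]
This is defined by Lemma~\ref{lem:supports}, and is continuous in $t$. We show that $\phi$
induces a homeomorphism $\Phi : X_\Lambda \to |K|$.

We first check that $\phi$ is unchanged by reduction. Let $u = u_{ab}(t)$, and
apply~\eqref{eq:segment} with $m = \floor{t}$ and $n = \ceil{t}$. If $t_i$ is an integer,
then $a'_i = b'_i = u_i$. Otherwise $m_i = 0$ and $n_i = 1$, so $a'_i = a_i$ and
$b'_i = b_i$. Hence $u_{a'b'}(t - m) = u$, and
\[
\phi\big(\lambda(m,n), t-m\big) = \langle\sigma_{b'},u\rangle
    = \langle\sigma_u,u\rangle = \phi(\lambda,t).
\]
So $\phi$ descends to a continuous map $\Phi$ on $X_\Lambda$.

To see that $\Phi$ is bijective, it is enough by Lemma~\ref{lem:coordinates} to show that
$(\lambda,t) \mapsto (\sigma,u_{ab}(t))$ is a bijection from the reduced pairs onto $B$. It
takes values in $B$ by the last assertion of Lemma~\ref{lem:supports}. For a reduced pair,
each coordinate of $u = u_{ab}(t)$ falls into one of three cases:
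\[
\begin{array}{lll}
a_i = b_i, & t_i = 0, & u_i = a_i \in \{0,\half,1\};\\[3pt]
(a_i,b_i) = (0,\half),\quad & 0 < t_i < 1,\quad & u_i = t_i/2 \in (0,\half);\\[3pt]
(a_i,b_i) = (1,\half), & 0 < t_i < 1, & u_i = 1 - t_i/2 \in (\half,1).
\end{array}
\]
Every number in $[0,1]$ occurs exactly once in the last column. So each $(\sigma,u) \in B$
determines unique $a$, $b$ and $t$ of this form. Lemma~\ref{lem:supports} gives
$S(b) = S(u) = c(\sigma)$, so $(\sigma,b) \in P$. By~\eqref{eq:lift}, the pair
$\big(\big((\sigma_a,a),(\sigma,b)\big),t\big)$ is then the unique reduced preimage of
$(\sigma,u)$.

Finally, we show that $\Phi$ is a closed map. Fix $\tau \in K$. Only finitely many
$\lambda$ have a source $(\sigma,b)$ with $\sigma \subseteq \tau$, so the image $Y$ in
$X_\Lambda$ of their boxes $\{\lambda\} \times [0,d(\lambda)]$ is compact. The preceding
paragraph shows that $\Phi(Y) = |\tau|$. If $C \subseteq X_\Lambda$ is closed, then
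$\Phi(C) \cap |\tau| = \Phi(C \cap Y)$ is compact, and hence closed in $|\tau|$. Thus
$\Phi(C)$ is closed in $|K|$.
\end{proof}

\section{Surfaces, spheres and manifolds}\label{sec:manifolds}

We now recover Theorems 4.1 and 5.1 of \cite{KPSW} and the corollary to the latter. The
only outside result needed is Rad\'o's theorem that every compact $2$-manifold is
homeomorphic to $|K|$ for a finite simplicial complex $K$ of dimension $2$ (\cite{Rado};
see also \cite[Chapter~8]{Moise}). That theorem is also the starting point for the
classification of surfaces used in \cite{KPSW}.

\begin{cor}
Every compact $2$-manifold is homeomorphic to the topological realisation of a finite
$2$-graph.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to a triangulation.
\end{proof}

\begin{cor}
Let $k \ge 0$ and $n \ge 1$. The $k$-sphere, and more generally a wedge of $n$ $k$-spheres,
is homeomorphic to the topological realisation of a finite $k$-graph.
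\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the union of $n$ copies of the boundary of a
$(k+1)$-simplex that share one vertex and are otherwise disjoint.
\end{proof}

The next corollary settles the problem left open in the introduction to \cite{KPSW}.
Manifolds are second countable and may have boundary.

\begin{cor}
Every triangulable $k$-manifold $M$ is homeomorphic to the topological realisation of a
$k$-graph, which can be taken to be finite if $M$ is compact.
\end{cor}

\begin{proof}
A triangulation of $M$ is countable, has dimension $k$, and is finite if $M$ is compact.
So Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} accounts for all topological realisations. For any $k$-graph
$\Lambda$, the space $X_\Lambda$ is a countable CW-complex of dimension at most $k$, whose
open cells are the cubes of reduced pairs $(\lambda,t)$ with $\lambda$ fixed
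\cite[Section~3]{KKQS}. Subdivide these cells along the hyperplanes $t_i = \half$. Since
$(\lambda,t)$ and $(\lambda,t')$ can be identified only if $t - t' \in \Z^k$, each of the
resulting closed boxes embeds in $X_\Lambda$. So the subdivision is a regular CW-complex,
and a regular CW-complex is homeomorphic to a simplicial complex of the same dimension
\cite[Chapter~III]{LW}.
\end{rmk}

\end{document}
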